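\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A Short Proof of the Completeness of the Trace Solutions
of the $sl_N$ qKZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Nakayashiki's theorem that the trace of $n$ type I
and $n$ type II intertwining operators over the level one modules of
$U_q(\widehat{sl_N})$ has a non-zero determinant.
The operators are rearranged so that the two types alternate.
The leading term is then a diagonal matrix times a permutation matrix,
and its entries are found from the intertwining property.
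No bosonization, integral formula or R matrix is needed.
\end{abstract}

\section{Introduction}
This paper concerns the completeness of those solutions of the quantized
Knizhnik--Zamolodchikov (qKZ) equation which are traces of intertwining
operators.

Frenkel and Reshetikhin \cite{FR} found the equation in their study of matrix
elements of intertwining operators between highest weight vectors.
Completeness of the solutions given by hypergeometric integrals was established
by Tarasov and Varchenko \cite{TV} for $sl_2$ and generic parameters.
Level zero is treated in \cite{T}, and $sl_N$ with $|q|=1$ in \cite{MTT}.
Traces of intertwining operators occur in solvable lattice models as
correlation functions and form factors \cite{JM}.
Nakayashiki \cite{N} showed that they too provide a complete set of solutions.

Let us recall his result.
Let $V$ be the vector representation of $U_q(sl_N)$ and $\bar R(\zeta)$ its
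trigonometric R matrix.
For a $V^{\ot n}$ valued function $f$ the equation reads
\begin{equation}
f(\zeta_1,\dots,x^{-1}\zeta_j,\dots,\zeta_n)=K_j\,f(\zeta_1,\dots,\zeta_n),
\qquad 1\le j\le n,
\label{qkz}
\end{equation}
$$
K_j=\bar R_{j,j-1}\Big(\frac{\zeta_j}{x\zeta_{j-1}}\Big)\cdots
\bar R_{j1}\Big(\frac{\zeta_j}{x\zeta_1}\Big)\,(y^{-H})_j\,
\bar R_{jn}\Big(\frac{\zeta_j}{\zeta_n}\Big)\cdots
\bar R_{j,j+1}\Big(\frac{\zeta_j}{\zeta_{j+1}}\Big),
$$
where $x$ and $y=(y_1,\dots,y_{N-1})$ are parameters.
With the type I and type II operators $\Phi$, $\Psi^\ast$ between the level one
modules $V(\La_i)$, form the $\mathrm{End}(V^{\ot n})$ valued function
\begin{equation}
\sum_{i=0}^{N-1}\mathrm{tr}_{V(\La_i)}
\big(x^Dy^H\Phi(\zeta_1)\cdots\Phi(\zeta_n)
\Psi^\ast(\xi_n)\cdots\Psi^\ast(\xi_1)\big).
\label{trace}
\end{equation}
Up to a scalar factor its columns solve (\ref{qkz}).
The main theorem of \cite{N} (Theorem 1 there) states that its determinant is
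not identically zero, and that this remains true when all $y_i=1$.
Thus the columns are a basis of solutions for generic parameters.

The proof in \cite{N} starts by putting $x=0$, and so does ours.
In \cite{N} the R matrix symmetry is then used to reduce the determinant to one
built from a single component.
That component is written as a multiple contour integral by means of the
bosonization of \cite{FJ,Ko} and evaluated by iterated residues.
Finally the resulting determinant is examined at $q=1$.
We are not aware of another proof in the literature.

We replace all the steps after $x=0$ by one observation.
Operators of different types commute up to a scalar, so we may instead consider
the alternating product
$$
\big[\Phi(\zeta_1)\Psi^\ast(\xi_n)\big]
\big[\Phi(\zeta_2)\Psi^\ast(\xi_{n-1})\big]\cdots
\big[\Phi(\zeta_n)\Psi^\ast(\xi_1)\big].
$$
No two operators of the same type have been exchanged, so no R matrix appears.
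When the brackets are far apart, only the highest weight vector passes between
them. The matrix element becomes a product of two point functions, and these
are diagonal matrices.

The ingredients are known.
The scalar commutation relation and the two point function are due to Date and
Okado \cite{DO}.
Reading linear independence from leading terms in an asymptotic zone is the
usual method for the solutions of \cite{FR}.
A product of one operator of each type is Miki's $L$ operator \cite{Mi}
(see also \cite{FIJKMY}), and longer mixed products are used, and reordered, in
the fusion construction of \cite{Na,MW}.
What we add is the use of the alternating order to compute the determinant
to leading order.

Sections 2 to 4 contain the definitions and the standard facts which we quote.
The theorem is stated and proved in section 5, and section 6 contains some
comments.
Appendix A, which is not needed for section 5, shows that even the commutation
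relation can be replaced by a direct argument from the definitions.

\section{Preliminary}
Fix $N\ge2$, $n\ge1$ and a complex number $q$ with $0<|q|<1$.
The indices of $e_j,f_j,t_j,v_j,\La_j$ are taken modulo $N$.
For an integer $k$ we write $[k]$ for its residue in $\{0,\dots,N-1\}$.

Let $U'=U_q'(\widehat{sl_N})$ be the quantum affine algebra with Chevalley
generators $e_j$, $f_j$, $t_j=q^{h_j}$ and coproduct
$$
\Delta(e_j)=e_j\ot1+t_j\ot e_j,\quad
\Delta(f_j)=f_j\ot t_j^{-1}+1\ot f_j,\quad
\Delta(t_j)=t_j\ot t_j .
$$
The evaluation module $V_\zeta$ is the space $V=\oplus_{k=0}^{N-1}\C v_k$ with
the action
$$
e_jv_k=\zeta\,\delta_{jk}v_{k-1},\quad
f_jv_k=\zeta^{-1}\delta_{j,k+1}v_{k+1},\quad
t_jv_k=q^{\delta_{j,k+1}-\delta_{jk}}v_k .
$$
The vectors $v_0,\dots,v_{N-1}$ have distinct weights.

Let $V(\La_i)$ be the irreducible module of highest weight $\La_i$.
Let $\ket{\La_i}$ be its highest weight vector and $\bra{\La_i}$ that of the
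restricted dual right module $V(\La_i)^\ast$, with
$\langle\La_i\vert\La_i\rangle=1$. We have
\begin{equation}
\bra{\La_i}f_j=0\ \ (\mbox{all }j),\qquad
f_j\ket{\La_i}=0,\quad t_j\ket{\La_i}=\ket{\La_i}\ \ (j\ne i).
\label{hw}
\end{equation}
The principal grading operator $D$ acts on
$f_{j_1}\cdots f_{j_d}\ket{\La_i}$ as multiplication by $d$
(this is the sign convention of \cite[Appendix B]{N}).
Its eigenspaces are finite dimensional.
We denote by $P_d$ the projection onto the one with eigenvalue $d\ge0$.
On $V(\La_i)$ we have $P_0=\ket{\La_i}\bra{\La_i}$.

\section{Intertwining operators}
There are unique $U'$ linear maps
$$
\Phi(\zeta):V(\La_{i+1})\longrightarrow V(\La_i)\ot V_\zeta,\qquad
\Psi^\ast(\xi):V_\xi\ot V(\La_i)\longrightarrow V(\La_{i+1}),
$$
the targets being completed with respect to $D$, whose components
$\Phi(\zeta)=\sum_\ep\Phi_\ep(\zeta)\ot v_\ep$ and
$\Psi^\ast_\mu(\xi)=\Psi^\ast(\xi)(v_\mu\ot\,\cdot\,)$ satisfy
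\begin{equation}
\bra{\La_i}\Phi_i(\zeta)\ket{\La_{i+1}}=1,\qquad
\bra{\La_{i+1}}\Psi^\ast_i(\xi)\ket{\La_i}=1 .
\label{norm}
\end{equation}
See \cite{FR,DO} and \cite[\S3.1]{Ko}.

By uniqueness, each component $X=\Phi_\ep$ or $\Psi^\ast_\mu$ satisfies
$X(\eta)=\eta^DX(1)\eta^{-D}$.
Hence the matrix element of a product of components is a power series in the
ratios of neighbouring variables:
\begin{multline}
\bra{\La_i}X_1(\eta_1)\cdots X_m(\eta_m)\ket{\La_i}\\
=\sum_{d_1,\dots,d_{m-1}\ge0}
\bra{\La_i}X_1(1)P_{d_1}X_2(1)\cdots P_{d_{m-1}}X_m(1)\ket{\La_i}
\prod_{k=1}^{m-1}\Big(\frac{\eta_{k+1}}{\eta_k}\Big)^{d_k}.
\label{series}
\end{multline}

We quote the following standard facts \cite{FR,DO}.
The series (\ref{series}) converge when the ratios are small, and continue to
meromorphic functions on $(\C^\ast)^m$.
Inside the continued matrix elements one has
\begin{equation}
\Phi_\ep(\zeta)\Psi^\ast_\mu(\xi)
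=\tau(\zeta/\xi)\,\Psi^\ast_\mu(\xi)\Phi_\ep(\zeta),
\qquad
\tau(\zeta)=\zeta^{1-N}
\frac{\theta_{q^{2N}}(q\zeta^N)}{\theta_{q^{2N}}(q\zeta^{-N})},
\label{comm}
\end{equation}
where $\theta_p(z)=\prod_{k\ge0}(1-p^kz)(1-p^{k+1}z^{-1})(1-p^{k+1})$.
All that matters below is that $\tau$ is a non-zero scalar function, the same
for all $\ep$, $\mu$ and all $V(\La_i)$.

\section{Trace of intertwining operators}
For $y\in(\C^\ast)^{N-1}$ put $y^H=\prod_{j=1}^{N-1}y_j^{h_j}$ and $y_0=1$.
Then $y^H\ket{\La_i}=y_i\ket{\La_i}$.
For $\ep=(\ep_1,\dots,\ep_n)$ write $v_\ep=v_{\ep_1}\ot\cdots\ot v_{\ep_n}$.
The normalized trace of \cite{N} is the operator
$\bar Gv_\mu=\sum_\ep\bar G^\ep_\mu v_\ep$ given by
$$
\bar G(\zeta|\xi|x,y)^\ep_\mu
=\frac{1}{\bar F}\sum_{i=0}^{N-1}\mathrm{tr}_{V(\La_i)}
\big(x^Dy^H\Phi_{\ep_1}(\zeta_1)\cdots\Phi_{\ep_n}(\zeta_n)
\Psi^\ast_{\mu_n}(\xi_n)\cdots\Psi^\ast_{\mu_1}(\xi_1)\big).
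$$
Here $|x|<1$ and, with $\{z\}=\prod_{k,l\ge0}(1-q^{2Nk}x^{Nl}z)$,
$$
\bar F=\frac{\prod_{a<b}h^{(1)}(\zeta_b^N/\zeta_a^N)\,
h^{(-1)}(\xi_a^N/\xi_b^N)}{\prod_{a,b}h^{(0)}(\xi_a^N/\zeta_b^N)},
\qquad
h^{(\sigma)}(z)=\frac{\{q^{1+\sigma}x^N/z\}\{q^{1+\sigma}z\}}
{\{q^{2N-1+\sigma}x^N/z\}\{q^{2N-1+\sigma}z\}} .
$$
We only use that $\bar F_0=\bar F|_{x=0}$ is a non-zero meromorphic function.

The trace is defined as a power series in $x$, its coefficients being
meromorphically continued matrix elements.
Only the highest weight vectors contribute to the constant term. Therefore
\begin{equation}
\bar G(\zeta|\xi|0,y)=\bar F_0^{-1}M,
\label{const}
\end{equation}
$$
M^\ep_\mu=\sum_{i=0}^{N-1}y_i\,
\bra{\La_i}\Phi_{\ep_1}(\zeta_1)\cdots\Phi_{\ep_n}(\zeta_n)
\Psi^\ast_{\mu_n}(\xi_n)\cdots\Psi^\ast_{\mu_1}(\xi_1)\ket{\La_i}.
$$

The link with the qKZ equation is the function
$$
G=\bar G\cdot\left(
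\frac{\prod_{a<b}\theta_x(-\zeta_b/\zeta_a)\,\theta_x(-\xi_a/\xi_b)}
{\prod_{a,b}\theta_x(-\xi_b/\zeta_a)}\right)^{N-1}.
$$
By \cite[\S5, \S10]{N} it is meromorphic, its columns solve (\ref{qkz}) in the
variables $\zeta$, and its rows solve (\ref{qkz}) in the variables $\xi$ with
$x$ replaced by $x^{-1}$.
These facts play no part in the proof of Theorem \ref{main}.
They serve only to interpret it in Corollary \ref{basis}.

\section{Completeness of trace function}
The operator $\bar G$ commutes with the $t_j$, so it preserves the weight
subspaces of $V^{\ot n}$.
Fix one of them. It has a basis $\{v_\ep\}_{\ep\in E}$, where $E$ consists of
all rearrangements of one sequence.
All determinants are taken on this subspace.
The determinant on $V^{\ot n}$ is the product of those on the weight subspaces.

\begin{theo}\label{main}
For every $q$ with $0<|q|<1$ and every $y\in(\C^\ast)^{N-1}$, the determinant
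$\det\bar G(\zeta|\xi|0,y)$ is a non-zero function of $\zeta$ and $\xi$.
In particular neither $\det\bar G(\zeta|\xi|x,y)$ nor
$\det\bar G(\zeta|\xi|x,1)$ is identically zero, where $1=(1,\dots,1)$.
\end{theo}

The second sentence is Theorem 1 of \cite{N}.
As in that paper, it has the following consequence.
Let $\mathcal F$ be the field of meromorphic functions on $(\C^\ast)^n$ which
are unchanged when any one variable is multiplied by $x$.

\begin{cor}\label{basis}
Let $0<|x|<1$, and let $(x,q,y)$ be generic in the sense that $\det\bar G$ is a
non-zero function of $\zeta$ and $\xi$.
For generic $\xi$, the columns of $G$ are a basis over $\mathcal F$ of the
meromorphic solutions of the qKZ equation in $\zeta$.
For generic $\zeta$, the same holds for the rows and the equation in $\xi$.
\end{cor}

Indeed, for generic $\xi$ the matrix $G$ is invertible over the meromorphic
functions of $\zeta$, so any meromorphic $f$ is uniquely of the form $Gc$.
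Since $G$ satisfies (\ref{qkz}), $f$ does so exactly when the entries of $c$
lie in $\mathcal F$. The rows are treated in the same way.

We begin the proof of the theorem with the two point function.

\begin{pro}\label{two}
Put $r=\xi/\zeta$. There are power series $g_i(r)$ with $g_i(0)=1$ such that
$$
\bra{\La_i}\Phi_\ep(\zeta)\Psi^\ast_\mu(\xi)\ket{\La_i}
=\delta_{\ep\mu}\,r^{[\ep-i]}g_i(r),\qquad 0\le i,\ep,\mu\le N-1.
$$
\end{pro}

\noindent{\it Proof.}
The composition
$T=\Phi(\zeta)\Psi^\ast(\xi):V_\xi\ot V(\La_i)\to V(\La_i)\ot V_\zeta$
commutes with $U'$, as a formal series in $\zeta$ and $\xi$.
We have to compute the matrix of
$$
A:V_\xi\to V_\zeta,\qquad Av=(\bra{\La_i}\ot1)\,T(v\ot\ket{\La_i}).
$$
This map preserves weights, so $Av_k=A_kv_k$ for some series $A_k$.
Let $j\ne i$. By (\ref{hw}),
$$
\Delta(f_j)(v\ot\ket{\La_i})=f_jv\ot\ket{\La_i},\qquad
(\bra{\La_i}\ot1)\Delta(f_j)=\bra{\La_i}\ot f_j .
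$$
Hence $Af_j=f_jA$.
Applied to $v_{j-1}$ this gives $\xi^{-1}A_j=\zeta^{-1}A_{j-1}$, that is,
$A_j=rA_{j-1}$.
Taking $j=i+1,\dots,i+N-1$ we get $A_\ep=r^{[\ep-i]}A_i$.
By (\ref{series}) and (\ref{norm}), $g_i=A_i$ is a power series in $r$ with
constant term $1$.
\qed

The series $g_i$ is known explicitly \cite{DO}, but we do not need it.

Write $a'=n+1-a$, and define the alternating counterpart of $M$ by
$$
W^\ep_\mu=\sum_{i=0}^{N-1}y_i\,\bra{\La_i}
\Phi_{\ep_1}(\zeta_1)\Psi^\ast_{\mu_{1'}}(\xi_{1'})\cdots
\Phi_{\ep_n}(\zeta_n)\Psi^\ast_{\mu_{n'}}(\xi_{n'})\ket{\La_i}.
$$
By (\ref{series}) its entries are power series in the $2n-1$ independent
variables
$$
r_a=\xi_{a'}/\zeta_a\quad(1\le a\le n),\qquad
s_a=\zeta_{a+1}/\xi_{a'}\quad(1\le a\le n-1).
$$

\begin{pro}\label{lead}
At $s_1=\cdots=s_{n-1}=0$ the entry $W^\ep_\mu$ vanishes unless
$\mu=(\ep_n,\dots,\ep_1)$. In that case it equals
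$$
c_\ep=\sum_{i=0}^{N-1}y_i\prod_{a=1}^n r_a^{[\ep_a-i]}g_i(r_a),
$$
and this power series is not zero.
\end{pro}

\noindent{\it Proof.}
Each pair $\Phi\Psi^\ast$ takes $V(\La_i)$ back to $V(\La_i)$.
By (\ref{series}), putting $s_a=0$ inserts $P_0=\ket{\La_i}\bra{\La_i}$ between
the $a$-th pair and the next one. So $W^\ep_\mu$ becomes
$$
\sum_{i=0}^{N-1}y_i\prod_{a=1}^n
\bra{\La_i}\Phi_{\ep_a}(\zeta_a)\Psi^\ast_{\mu_{a'}}(\xi_{a'})\ket{\La_i},
$$
and Proposition \ref{two} gives the stated value.
If we put $r_1=0$ in $c_\ep$, only the term $i=\ep_1$ survives.
It becomes $y_i\prod_{a\ge2}r_a^{[\ep_a-i]}g_i(r_a)$, which is not zero.
\qed

\noindent{\it Proof of Theorem \ref{main}.}
The set $E$ is stable under reversal of sequences.
By Proposition \ref{lead}, the matrix $W|_{s=0}$ has exactly one non-zero entry
in each row and each column, and
$$
\det W\big|_{s=0}=\pm\prod_{\ep\in E}c_\ep\ne0 .
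$$
Thus $\det W$ is a non-zero power series, and its continuation is a non-zero
meromorphic function.

In $M$, for $a=1,\dots,n-1$ in turn, move $\Psi^\ast_{\mu_{a'}}(\xi_{a'})$ to
the left through the operators $\Phi_{\ep_b}(\zeta_b)$ with $b>a$.
By (\ref{comm}) and (\ref{const}),
$$
\bar G(\zeta|\xi|0,y)=\bar F_0^{-1}M
=\bar F_0^{-1}\prod_{a<b}\tau(\zeta_b/\xi_{a'})\cdot W .
$$
The factor in front of $W$ is a non-zero scalar function.
Hence $\det\bar G(\zeta|\xi|0,y)$ is not identically zero.
It is the constant term in $x$ of $\det\bar G(\zeta|\xi|x,y)$, and $y=1$ is
allowed, so the second assertion follows.
\qed

\noindent{\bf Example.}
Let $N=n=2$ and $E=\{(0,1),(1,0)\}$.
Then $r_1=\xi_2/\zeta_1$, $s_1=\zeta_2/\xi_2$, $r_2=\xi_1/\zeta_2$ and
$$
W\big|_{s_1=0}=
\begin{pmatrix}0&r_2+y_1r_1\\ r_1+y_1r_2&0\end{pmatrix}
+(\mbox{terms of higher degree in }r_1,r_2).
$$

\section{Discussion}
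The proof uses three things: the scalar commutation of the two types of
operators, the fact that $V(\La_i)$ is one dimensional in degree zero, and the
relation $Af_j=f_jA$ for $j\ne i$.
Neither $q$ nor $y$ is specialized, which is why the conclusion holds for each
of their values separately.

We have not recovered the closed formula for the extremal matrix element or the
integral formula for the trace, which are further results of \cite{N}.
Our point is that the non-vanishing of the determinant does not depend on them.
Like the original proof, ours works at $x=0$.
It therefore does not decide the conjecture of \cite{N} that the determinant is
non-zero at $x=q^2$.

\appendix
\section{Formal version of the commutation relation}
Relation (\ref{comm}) was used only to pass from $\det W\ne0$ to $\det M\ne0$.
Here we prove this step for the formal series (\ref{series}), assuming nothing
beyond the existence and uniqueness of $\Phi$ and $\Psi^\ast$.
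The method is the usual one of comparing two intertwiners on highest weight
vectors (cf.\ \cite{DO}, \cite[Proposition 3.5]{Ko}).

Both $T=\Phi(\zeta)\Psi^\ast(\xi)$ and
$T'=(\Psi^\ast(\xi)\ot1)(1\ot\Phi(\zeta))$ are intertwiners
$V_\xi\ot V(\La_i)\to V(\La_i)\ot V_\zeta$.
The components of $T'$ are $\Psi^\ast_\mu(\xi)\Phi_\ep(\zeta)$.
For $S=T$ or $T'$, $w\in V(\La_i)$ and $w^\ast\in V(\La_i)^\ast$, let
$S(w^\ast,w):V_\xi\to V_\zeta$ be the matrix element.
For homogeneous $w$, $w^\ast$ it is a monomial times a power series, in
$r=\xi/\zeta$ if $S=T$ and in $r^{-1}$ if $S=T'$.
The intertwining relations for $f_j$ and $e_j$ read
\begin{align}
S(w^\ast,f_jw)&=f_jS(w^\ast,w)-S(w^\ast,t_j^{-1}w)f_j
+t_j^{-1}S(w^\ast f_j,w),\label{frel}\\
S(w^\ast e_j,w)&=S(w^\ast,w)e_j-e_jS(w^\ast t_j,w)+S(w^\ast,e_jw)t_j .
\label{erel}
\end{align}
These determine all matrix elements from $S(\bra{\La_i},\ket{\La_i})$.
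First (\ref{frel}) gives $S(\bra{\La_i},w)$ by induction on the degree of $w$,
since $\bra{\La_i}f_j=0$.
Then (\ref{erel}) gives the others, since the vectors
$\bra{\La_i}e_{j_1}\cdots e_{j_d}$ span $V(\La_i)^\ast$.

The proof of Proposition \ref{two} also applies to $T'$.
It shows that $T'(\bra{\La_i},\ket{\La_i})$ is diagonal, with entries
$B_\ep=r^{[\ep-i]}B_i$.
By (\ref{series}) and (\ref{norm}), $B_{i-1}=\tilde g_i(r^{-1})$ for a power
series $\tilde g_i$ with constant term $1$.
So $B_\ep=r^{[\ep-i]-N+1}\tilde g_i(r^{-1})$.
The rotation $j\mapsto j+1$ of all indices preserves the coproduct, the action
on $V_\zeta$ and (\ref{norm}).
By the uniqueness of $\Phi$ and $\Psi^\ast$, the series $g=g_i$ and
$\tilde g=\tilde g_i$ are therefore independent of $i$.
It follows that
\begin{equation}
g(r)^{-1}\,\Phi_\ep(\zeta)\Psi^\ast_\mu(\xi)
=r^{N-1}\tilde g(r^{-1})^{-1}\,\Psi^\ast_\mu(\xi)\Phi_\ep(\zeta),
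\label{formal}
\end{equation}
in the sense that all matrix elements agree as formal series.
Indeed both sides satisfy (\ref{frel}) and (\ref{erel}), and they agree between
the highest weight vectors.

For an ordering $\pi$ of the $2n$ operators, define $M_\pi$ in the same way as
$M$, with the operators placed in that order.
Let $\mathcal R_\pi$ be the ring of formal power series in the ratios of
neighbouring variables, with these ratios inverted.
The entries of $M_\pi$ lie in $\mathcal R_\pi$.
Suppose that $\pi'$ is obtained from $\pi$ by changing an adjacent pair
$\Phi(\zeta_a)\Psi^\ast(\xi_b)$ into $\Psi^\ast(\xi_b)\Phi(\zeta_a)$, and put
$r=\xi_b/\zeta_a$.
The exponents of the other variables fix the degrees of the intermediate
vectors on both sides of this pair.
So (\ref{formal}) may be applied term by term, and gives
$$
g(r)^{-1}M_\pi=r^{N-1}\tilde g(r^{-1})^{-1}M_{\pi'} .
$$
The entries of this matrix, viewed as formal sums of Laurent monomials, belong
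to both $\mathcal R_\pi$ and $\mathcal R_{\pi'}$.
Multiplication in the two rings is given by the same finite sums of products of
coefficients, so its determinant is the same in both.
The two scalar factors are units of $\mathcal R_\pi$ and $\mathcal R_{\pi'}$
respectively. Hence $\det M_\pi\ne0$ if and only if $\det M_{\pi'}\ne0$.
A sequence of such exchanges leads from $M$ to $W$, so $\det W\ne0$ implies
$\det M\ne0$.

\end{document}
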